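\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{ques}[thm]{Question}
\newtheorem{setting}[thm]{Setting}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\CM}{\operatorname{CM}}
\newcommand{\OCM}{\operatorname{\Omega CM}}
\newcommand{\Sat}{\operatorname{Sat}}
\newcommand{\fmod}{\operatorname{mod}}
\newcommand{\m}{\mathfrak m}
\newcommand{\fkc}{\mathfrak c}

\title[Reflexive modules over the rings $I:I$]{A short proof of the Endo--Goto theorem on reflexive modules over the rings $I:I$}
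\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{13H10, 13A15, 13C14}
\keywords{reflexive module, trace ideal, fractional ideal, endomorphism algebra}

\begin{document}

\begin{abstract}
Let $I$ be a regular reflexive trace ideal of a one-dimensional Cohen-Macaulay local ring. We give a short proof of the theorem of N.~Endo and S.~Goto comparing reflexive modules over the ring with modules over $I:I$. Each of the three categories in their theorem is cogenerated by a single fractional ideal, and it determines that ideal up to isomorphism. Both of their criteria for equality follow from this one fact. The proof does not need their assumption that the total ring of fractions is Gorenstein.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

The aim of this paper is to prove the main theorem of \cite{EG} by an elementary computation with fractional ideals.

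Let $(R,\m)$ be a one-dimensional Cohen-Macaulay local ring with total ring of fractions $Q$. A ring $A$ with $R\subseteq A\subseteq Q$ which is finite as an $R$-module is called a {\it birational module-finite extension} of $R$. Inside the category $\fmod R$ of finitely generated $R$-modules we consider the following full subcategories:
\begin{itemize}
\item $\CM(A)$, the maximal Cohen-Macaulay (MCM) $A$-modules;
\item $\OCM(A)$, the kernels of $A$-linear surjections from finite free $A$-modules onto MCM $A$-modules;
\item $\OCM(R,I)$, for an ideal $I$ of $R$, the modules $M\in\OCM(R)$ whose trace ideal $\tr_R(M)=\sum_{f\in\Hom_R(M,R)}f(M)$ lies in $I$.
\end{itemize}
When $Q$ is Gorenstein, $\OCM(A)$ is the category of finitely generated reflexive $A$-modules (\cite[Lemma 2.1]{K}).

The subject began with the ring $\m:\m$. The problem of deciding when it is Gorenstein was treated by V.~Barucci and R.~Fr\"oberg \cite{BF} and by S.~Goto, N.~Matsuoka, and T.~T.~Phuong \cite{GMP}. T.~Kobayashi \cite[Theorem 1.3]{K} refined their answer into a comparison of module categories. Endo and Goto \cite[Theorem 3.2]{EG} then replaced $\m$ by any regular reflexive trace ideal $I$. For $A=I:I$ they obtained the inclusions
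$$
\OCM(A)\subseteq\OCM(R,I)\subseteq\CM(A).
$$
They showed that the first is an equality exactly when $I$ is stable and, if $R$ has a fractional canonical ideal $K$, that the second is an equality exactly when $IK=I$.

We know of two proofs. The original one obtains the first criterion from \cite[Lemma 2.9]{K}. For the second, it splits the canonical module of $A$ off $I^{\oplus n}$, identifies the complement by means of the matrix ring $\End_A(I^{\oplus n})$, and descends an isomorphism from the completion. The other proof, suggested by S.~Dey and recorded in \cite[Remark 3.7]{EG}, combines \cite[Proposition 2.5, Theorem 3.4]{Dey} with two results of H.~Dao, S.~Maitra, and P.~Sridhar \cite[Theorems 2.9 and 5.5]{DMS}, the last of which belongs to their theory of $I$-Ulrich modules. Both proofs treat the two criteria by different methods, which suggests the following.

\begin{ques}
Are the two criteria instances of a single statement?
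\end{ques}

They are. For a fractional ideal $L$, let $\Sat(L)$ consist of the modules that embed into some $L^{\oplus n}$ with torsionfree cokernel. The chain above turns out to be
$$
\Sat(A)\subseteq\Sat(I)\subseteq\Sat(IK),
$$
and $\Sat(J)=\Sat(L)$ holds only if $J\cong L$. The criteria thus read $I\cong A$ and $I\cong IK$. The argument uses no Ext modules, localization, completion, or change of residue field. Apart from textbook facts on ideals and depth, its only input is canonical duality over $R$.

The paper is arranged as follows. In Section \ref{sec2} we introduce $\Sat(L)$ and show that it determines $L$. In Section \ref{sec3} we identify the three categories and deduce the theorem. Remarks \ref{rem1} and \ref{rem2} indicate which ideas come from earlier work.

\section{Preliminaries}\label{sec2}

We keep the notation $R$, $\m$, $Q$. The ring $Q$ is Artinian. The words {\it torsion} and {\it torsionfree} always refer to the non-zerodivisors of $R$. A {\it fractional ideal} is a finitely generated $R$-submodule $L$ of $Q$ with $QL=Q$; in this case $Q/L$ is torsion. An ideal of $R$ is {\it regular} if it is a fractional ideal, that is, if it contains a non-zerodivisor.

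For $R$-submodules $X,Y,Z$ of $Q$ we write $X:Y=\{q\in Q\mid qY\subseteq X\}$, so that $(X:Y):Z=X:YZ$. Products and colons of fractional ideals are fractional ideals. Every $R$-linear map from a fractional ideal to $Q$ is multiplication by an element of $Q$. Hence, for fractional ideals $J$ and $L$, we have $\Hom_R(J,L)=L:J$, and $J\cong L$ means that $L=uJ$ for a unit $u$ of $Q$.

Let $B$ be a birational module-finite extension of $R$, and let $t\in\m$ be a non-zerodivisor. The ring $B/tB$ is Artinian. The primes of $B$ containing $t$ are its finitely many maximal ideals, all of height one, and the other primes are minimal. So a finitely generated $B$-module is MCM if and only if $t$ is regular on it, if and only if it is torsionfree.

\begin{lem}\label{lem1}
Let $N$ be a $B$-module.
\begin{enumerate}[$(1)$]
\item An $R$-linear map $f$ from $N$ to a torsionfree $B$-module is $B$-linear.
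\item An $R$-submodule $M$ of $N$ such that $N/M$ is torsionfree is a $B$-submodule.
\end{enumerate}
\end{lem}

\begin{proof}
Given $b\in B$, choose a non-zerodivisor $s\in R$ with $sb\in R$. For $(1)$, cancel $s$ in $sf(bx)=sbf(x)$. For $(2)$, note that $x\in M$ gives $s(bx)\in M$, whence $bx\in M$.
\end{proof}

By $(1)$ we may view $\CM(B)$ and $\OCM(B)$ as full subcategories of $\fmod R$, closed under isomorphisms.

\begin{defn}
An injective $R$-linear map is {\it saturated} if its cokernel is torsionfree. For a fractional ideal $L$, we denote by $\Sat(L)$ the full subcategory of $\fmod R$ of modules that have a saturated embedding into $L^{\oplus n}$ for some $n\ge1$.
\end{defn}

\begin{lem}\label{lem2}
For fractional ideals $J$ and $L$, the following are equivalent.
\begin{enumerate}[$(1)$]
\item $\Sat(J)\subseteq\Sat(L)$.
\item $J\in\Sat(L)$.
\item $J=L:U$ for some fractional ideal $U$.
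\end{enumerate}
\end{lem}

\begin{proof}
$(1)\Leftrightarrow(2)$ We have $J\in\Sat(J)$. Finite direct sums and composites of saturated embeddings are saturated, because an extension of torsionfree modules is torsionfree.

$(2)\Leftrightarrow(3)$ To elements $u_1,\dots,u_n\in Q$ we attach $U=\sum_iRu_i$ and the map
$$
\varphi:Q\to Q^{\oplus n},\qquad x\mapsto(u_1x,\dots,u_nx).
$$
Then $\varphi(L:U)=\varphi(Q)\cap L^{\oplus n}$. As $Q$ is Artinian, $\varphi$ is injective if and only if $QU=Q$.

If $(3)$ holds, take the $u_i$ to be generators of $U$. Then $L^{\oplus n}/\varphi(J)$ is contained in the $Q$-module $Q^{\oplus n}/\varphi(Q)$, so it is torsionfree.

Conversely, a saturated embedding $J\to L^{\oplus n}$ is the restriction of some $\varphi$. Since $Q/J$ is torsion, $\varphi$ is injective, so $U$ is a fractional ideal. Moreover $J\subseteq L:U$, and the torsion module $(L:U)/J$ embeds into the torsionfree module $L^{\oplus n}/\varphi(J)$. Thus $J=L:U$.
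\end{proof}

The next proposition is the key to the paper.

\begin{prop}\label{key}
For fractional ideals $J$ and $L$, one has $\Sat(J)=\Sat(L)$ if and only if $J\cong L$.
\end{prop}

\begin{proof}
Only the ``only if'' part needs proof. By Lemma \ref{lem2}, we have $J=L:U$ and $L=J:V$ for some fractional ideals $U,V$. Put $B=J:J$. This is a birational module-finite extension of $R$, and both $J$ and $L=J:V$ are $B$-modules. From $J=(J:V):U=J:UV$ we get $UV\subseteq B$ and
$$
B:UV=(J:UV):J=J:J=B.
$$

Let $P_1,\dots,P_r$ be the maximal ideals of $B$, and let $t\in\m$ be a non-zerodivisor. Since $B/tB$ is Artinian, for each $i$ there is $b\in B\setminus tB$ with $bP_i\subseteq tB$. Then $b/t$ lies in $B:P_i$ but not in $B=B:UV$. Hence $UV\not\subseteq P_i$, and we can choose $u_i\in U$ and $v_i\in V$ with $u_iv_i\notin P_i$.

Choose $c_i\in B\setminus P_i$ lying in $P_j$ for all $j\ne i$, and set $u=\sum_ic_iu_i$ and $v=\sum_ic_iv_i$. Then $uJ\subseteq L$ and $vL\subseteq J$. As every $u_iv_j$ lies in $B$, we have $uv\in B$ and $uv\equiv c_i^2u_iv_i\not\equiv0$ modulo $P_i$ for each $i$. So $uv$ is a unit of $B$, and
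$$
L=uvL\subseteq uJ\subseteq L.
$$
Therefore $L=uJ$, where $u$ is a unit of $Q$.
\end{proof}

\begin{rem}\label{rem1}
Condition $(3)$ of Lemma \ref{lem2} says that $J$ is $L$-divisorial in the sense of multiplicative ideal theory. The colon computation above is of the kind familiar from the uniqueness of canonical ideals (see \cite{HK, HHP}), and the choice of $u$ is the usual proof that an invertible ideal of a semi-local ring is principal. D.~Spirito \cite{Sp} has studied, over integral domains, when two fractional ideals define the same divisorial closure. The case $L=J:J$ of Proposition \ref{key} is essentially \cite[Lemma 2.9]{K} and \cite[Corollary 3.3]{Dey}. Our point is that the symmetric statement costs no more than that case, and that it also settles the criterion involving $K$.
\end{rem}

\section{Main results}\label{sec3}

We work under the following hypotheses.

\begin{setting}\label{setting}
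Let $(R,\m)$ be a one-dimensional Cohen-Macaulay local ring, let $I$ be a regular reflexive trace ideal of $R$, and put $A=I:I$. Being a trace ideal means $I=\tr_R(I)=(R:I)I$, and being reflexive means $I=R:(R:I)$. Thus
$$
A=I:I=R:I\qquad\text{and}\qquad I=R:A.
$$
The ideal $I$ is {\it stable} if $I^2=aI$ for some $a\in I$.

A {\it fractional canonical ideal} is a canonical module $K$ of $R$ with $R\subseteq K\subseteq\overline R$, where $\overline R$ is the integral closure of $R$ in $Q$. When $K$ exists, we put $S=R[K]$ and $\fkc=R:S$. The ring $S$ is a finite $R$-module and is the union of the increasing chain $K\subseteq K^2\subseteq\cdots$, so $S=K^n$ for all large $n$.
\end{setting}

We shall use canonical duality in the following form (\cite[Theorem 3.3.10]{BH}): for each $M\in\CM(R)$, the natural map $M\to\Hom_R(\Hom_R(M,K),K)$ is bijective. In particular, $K:K=R$ and $K:(K:L)=L$ for every fractional ideal $L$.

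Here is the theorem of Endo and Goto. In \cite{EG} it is stated under the further assumption that $Q$ is Gorenstein.

\begin{thm}[{cf. \cite[Theorem 3.2]{EG}}]\label{main}
In Setting \ref{setting}, the following hold.
\begin{enumerate}[$(1)$]
\item $\OCM(A)\subseteq\OCM(R,I)\subseteq\CM(A)$ in $\fmod R$.
\item $\OCM(A)=\OCM(R,I)$ if and only if $I$ is stable.
\item If $R$ has a fractional canonical ideal $K$, then
$$
\OCM(R,I)=\CM(A)\iff IK=I\iff I\subseteq\fkc.
$$
\end{enumerate}
\end{thm}

We first express the three categories in the form $\Sat(L)$.

\begin{prop}\label{cat}
Let $B$ be any birational module-finite extension of $R$, and put $C=R:B$.
\begin{enumerate}[$(1)$]
\item $\OCM(B)=\Sat(B)$.
\item $\OCM(R,C)=\Sat(C)=\OCM(R)\cap\CM(B)$.
\item If $R$ has a fractional canonical ideal $K$, then $\CM(B)=\Sat(K:B)$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $L$ be a fractional ideal which is a $B$-module, such as $B$, $C$, or $K:B$. By Lemma \ref{lem1} $(2)$, the $R$-submodules of $L^{\oplus n}$ with torsionfree quotient are exactly the $B$-submodules with MCM quotient. This shows $\Sat(L)\subseteq\CM(B)$, and for $L=B$ it proves $(1)$. In particular $\OCM(R)=\Sat(R)$.

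$(2)$ We check the cycle of inclusions
$$
\OCM(R,C)\subseteq\Sat(C)\subseteq\OCM(R)\cap\CM(B)\subseteq\OCM(R,C).
$$
Suppose that $M\subseteq R^{\oplus n}$ is saturated and $\tr_R(M)\subseteq C$. The coordinate maps send $M$ into $C$, so $M\subseteq C^{\oplus n}$, and $C^{\oplus n}/M\subseteq R^{\oplus n}/M$ is torsionfree. This gives the first inclusion. The second holds because $\Sat(C)\subseteq\CM(B)$, while $\Sat(R:B)\subseteq\Sat(R)$ by Lemma \ref{lem2}. For the third, let $M$ be a $B$-module and $f\in\Hom_R(M,R)$. As a map into $Q$, $f$ is $B$-linear by Lemma \ref{lem1} $(1)$. Hence $Bf(M)=f(M)\subseteq R$, that is, $f(M)\subseteq C$.

$(3)$ Let $M\in\CM(B)$, and take a presentation $B^{\oplus m}\to B^{\oplus n}\to\Hom_R(M,K)\to0$ over $B$. Applying $\Hom_R(-,K)$ and canonical duality, we get an exact sequence
$$
0\to M\to(K:B)^{\oplus n}\to(K:B)^{\oplus m}.
$$
The last term is torsionfree, so $M\in\Sat(K:B)$. The reverse inclusion was noted above.
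\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Since $I=R:A$, Proposition \ref{cat} gives
$$
\OCM(A)=\Sat(A)\qquad\text{and}\qquad\OCM(R,I)=\Sat(I)\subseteq\CM(A).
$$

$(1)$ As $A=I:I$, Lemma \ref{lem2} yields $\Sat(A)\subseteq\Sat(I)$.

$(2)$ By Proposition \ref{key}, the equality holds if and only if $I\cong A$. If $I=aA$, then $a\in I$ and $I^2=aI$. Conversely, suppose $I^2=aI$ with $a\in I$. Then $a$ is a non-zerodivisor and $a^{-1}I\subseteq I:I=A$, so $I=aA\cong A$.

$(3)$ We have $A=R:I=(K:K):I=K:IK$, whence $K:A=IK$ and $\CM(A)=\Sat(IK)$. By Proposition \ref{key}, the equality $\OCM(R,I)=\CM(A)$ holds if and only if $IK=uI$ for some unit $u$ of $Q$. This is certainly so if $IK=I$. Conversely, if $IK=uI$, choose $n$ with $K^n=K^{n+1}$. Then
$$
u^nI=IK^n=IK^{n+1}=u^{n+1}I,
$$
so $I=uI=IK$.

Finally, since $1\in K$ and $I:I=R:I$ is a ring containing $R$,
$$
IK=I\iff K\subseteq I:I\iff S\subseteq R:I\iff I\subseteq R:S=\fkc.\qedhere
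$$
\end{proof}

\begin{rem}\label{rem2}
The ingredients of Proposition \ref{cat} have precedents. For $I=\m$, the embedding into a direct sum of copies of $I$ and the use of the canonical dual of a presentation go back to Kobayashi \cite[Lemmas 2.8 and 2.10]{K}, and both appear for general $I$ in \cite{EG}. The equality of the outer terms in Proposition \ref{cat} $(2)$ is, for reflexive modules, \cite[Theorem 2.9]{DMS}, which extends a result of E.~Faber. The identity $K:A=IK$ and the passage from $IK\cong I$ to $IK=I$ through powers of $K$ are taken from \cite{EG}.
\end{rem}

The two results that carry the proof in \cite[Remark 3.7]{EG} have categorical criteria which now follow at once. In $(1)$ below, $Q$ need not be Gorenstein.

\begin{cor}[{cf. \cite[Theorem 3.4]{Dey}, \cite[Theorem 5.5]{DMS}}]
Let $B$ be a birational module-finite extension of $R$.
\begin{enumerate}[$(1)$]
\item $\OCM(B)=\OCM(R)\cap\CM(B)$ if and only if $B\cong\Hom_R(B,R)$.
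\item If $R$ has a fractional canonical ideal $K$, then $\CM(B)\subseteq\OCM(R)$ if and only if $\Hom_R(B,R)\cong\Hom_R(B,K)$.
\end{enumerate}
\end{cor}

\begin{proof}
By Proposition \ref{cat}, the conditions on categories say that $\Sat(B)=\Sat(R:B)$ and $\Sat(R:B)=\Sat(K:B)$, respectively. Apply Proposition \ref{key}.
\end{proof}

We end with a ring to which Theorem \ref{main} applies but which lies outside the setting of \cite{EG}.

\begin{ex}
Let $k$ be a field and $R=k[[X,Y,Z]]/(Y,Z)^2$, and let $x$ be the image of $X$. The ring $Q=k((X))[Y,Z]/(Y,Z)^2$ is not Gorenstein. We have $\m^2=x\m$ and $R:\m=x^{-1}\m$. It follows that $(R:\m)\m=\m$ and $R:(R:\m)=\m$, so $\m$ is a stable regular reflexive trace ideal. Hence $\OCM(\m:\m)=\OCM(R,\m)$.
\end{ex}

\end{document}
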